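\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pairofl}{\textsc{PairOFL}}
\newcommand{\predofl}{\textsc{PredOFL}}

\title{A Short Proof of the Optimal Bounds for\\ Online Facility Location with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit Online Facility Location with uniform opening costs, when each demand comes with a prediction of the facility that serves it in an optimal solution. Fotakis, Gergatsouli, Gouleakis, Patris and Tolias determined the best possible competitive ratio in terms of the total and the maximum prediction error. Their upper bound analyzes two algorithms and then combines them by cost doubling. We show that one of the two, which occasionally opens facilities at both the demand and its prediction, attains the whole bound by itself. The proof is a counting argument of about one page, with explicit constants, and it uses neither phases nor stopping times. We also give a short proof of the matching lower bound.
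\end{abstract}

\section{Introduction}
\label{sec:intro}

An online algorithm must commit to its decisions before it has seen the rest of its input. Its competitive ratio compares the cost of these decisions with the best cost achievable in hindsight. In the learning-augmented framework \cite{LV18,PSK18}, the algorithm also receives predictions of unknown quality. It should be nearly optimal when they are correct (\emph{consistency}) and keep a good worst-case guarantee when they are not (\emph{robustness}).

\smallskip\noindent{\bf Online Facility Location.}
In Online Facility Location (OFL), $n$ demands appear one after another in a metric space, and each must be connected at once to an open facility. The algorithm pays $f$ per facility, plus the length of every connection. Meyerson \cite{Mey01} introduced the problem and proposed opening a facility at each new demand with probability proportional to its distance from the existing ones. Fotakis \cite{Fot08} showed that the best possible ratio is $\Theta(\log n/\log\log n)$ and that Meyerson's rule achieves it.

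\smallskip\noindent{\bf Online Facility Location with Predictions.}
Now suppose that each demand carries a guess for the location of its optimal facility. Let $\eta_1$ be the sum and $\eta_\infty$ the maximum of the distances between the guesses and the true locations, and let $\opt$ be the optimal cost. The known bounds depend on
\[
 N=\min\Big\{\frac{n\eta_\infty}{\opt},\,n\Big\}
 \qquad\text{and}\qquad
 R=\max\Big\{\frac{\opt}{\eta_1},\,1\Big\},
\]
where $R$ is used only if $\eta_1>0$. Jiang, Liu, Lyu, Tang and Zhang \cite{JLLTZ22} obtained a ratio of $O(\log\max\{2,N\})$, even for non-uniform opening costs. For uniform costs, the main theorem of Fotakis, Gergatsouli, Gouleakis, Patris and Tolias \cite[Theorem~1]{FGGPT25} gives an algorithm whose ratio is at most
\begin{equation}\label{eq:known}
 6+9\,\frac{n\eta_\infty}{\opt}\ \ \text{always},
 \qquad\text{and}\qquad
 O\!\left(\frac{\log N}{\log(R\log N)}\right)\ \ \text{if }\eta_\infty>\frac{\opt}{n}.
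\end{equation}
They also prove a matching lower bound. The second expression in \eqref{eq:known} has to be read as $O(1)$ where it degenerates: the fraction can be negative for $N$ close to $1$, and it tends to $0$ for $N=2$ and growing $R$.

\subsection{Motivation and Contribution}
\label{sec:contribution}

The proof of \eqref{eq:known} in \cite{FGGPT25}, which is the only one we know of, has three parts.
\begin{enumerate}
\item[(i)] The algorithm \predofl{} runs Meyerson's rule on the predictions. Its analysis divides the execution into phases, applies a stopping time lemma in each phase, and tunes the parameters through the Lambert $W$ function. This covers $\eta_1\le\opt$.
\item[(ii)] The analysis is adapted to the uniform-cost algorithm of \cite{JLLTZ22}, which runs Meyerson's rule on the demands and adds a facility at the prediction whenever it opens one at the demand. This gives a bound that does not depend on $\eta_1$.
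\item[(iii)] A third algorithm simulates the first two and switches between them by cost doubling.
\end{enumerate}
Our motivation is to find out how much of this is needed. It turns out that the algorithm in (ii), which we call \pairofl{}, already has the optimal dependence on $\eta_1$. In Section~\ref{sec:algo}, we prove the following.

\begin{theorem}[Upper Bound]\label{thm:upper}
On every instance, the competitive ratio of \pairofl{} is at most $3+3N$. If $\eta_1>0$ and $R\ln N>1$, it is also at most
\[
 9+\frac{12\ln N}{\ln(R\ln N)}\,.
\]
\end{theorem}

Theorem~\ref{thm:upper} implies both bounds in \eqref{eq:known}, and it improves the constants in the first. The range $R\ln N\le e$, where the denominator is small, is covered by the first bound, because there $N\le e^e$ and $3+3N<49$. Thus the ratio is $O\big(1+\ln N/\ln(e+R\ln N)\big)$ for every $N>1$. The algorithm needs no knowledge of $n$, $\opt$ or the errors.

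The proof looks at the distance $r_t$ from an optimal center to the \emph{nearer} of the $t$-th demand and its prediction. An opening at step $t$ puts a facility within $r_t$ of that center. If the center was much farther than $r_t$ from all facilities, the opening makes geometric progress, and this can happen only a few times. Otherwise, the step is cheap compared with the demand's optimal assignment cost and $r_t$. Since $\sum_t r_t$ is bounded by both $\eta_1$ and $\opt$, a single calculation covers accurate and inaccurate predictions. This is why the second algorithm and the combination step disappear. The same count also recovers the guarantees of \predofl{} (Remark~\ref{rem:pred}).

In Section~\ref{sec:lower}, we reprove the lower bound of \cite[Theorem~6]{FGGPT25} with an explicit constant. The proof of Theorem~\ref{thm:upper} does not depend on it.

\begin{theorem}[Lower Bound]\label{thm:lower}
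Let $n$ be a positive integer, $\alpha\in(27/n,1/3)$ and $\beta\in(3\alpha,1]$. For every randomized algorithm, there is an instance with $n$ requests, $\eta_\infty/\opt=\alpha$ and $\beta/3\le\eta_1/\opt\le\beta$, on which the competitive ratio is at least
\[
 \frac{\ln(\alpha n)}{12\ln\big(\ln(\alpha n)/\beta\big)}\,.
\]
\end{theorem}

\subsection{Other Related Work}
\label{sec:related}

\noindent{\bf Learning Augmented Algorithms.}
Other forms of advice for OFL include several suggested sets of facilities \cite{ACLPR21}, a forecast of the demand set \cite{APT22}, and a random sample of the demands \cite{AFGS22,HKLNP26}. Lattanzi, Panigrahi and Svensson \cite{LPS26} obtain learning-augmented algorithms by rounding fractional solutions online.

\smallskip\noindent{\bf Online Facility Location.}
Our tools come from the literature on Meyerson's rule, surveyed in \cite{Fot11}. Bounding the cost of a request by its opening probability, as in Lemma~\ref{lem:cost}, goes back to \cite{Mey01} and is stated explicitly by Kaplan, Naori and Raz \cite{KNR23}. Distance scales that shrink by a tunable factor are standard \cite{Fot08,Fot11}, and our useful requests correspond to the close requests of \cite{FGGPT25}, without the fixed family of balls.

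Two recent papers directly count the openings that shrink the distance to a center, as Lemma~\ref{lem:count} does. Cohen, Gribelyuk, Manurangsi and Stemmer \cite{CGMS26} do so for adaptively generated inputs, and Grandoni, Leonardi and Russo \cite{GLR26} for batches arriving in random order. Neither analysis involves predictions. What we add is the use of this count with the distances $r_t$, and the resulting fact that \pairofl{} alone is optimal. The lower bound uses the random tree path of \cite{Fot08}, as do those of \cite{JLLTZ22,FGGPT25}.

\section{Model and Preliminaries}
\label{sec:prelim}

\noindent{\bf Notation.}
All points lie in a metric space with distance $d$. We write $d(x,S)$ for the distance from $x$ to the nearest point of a finite set $S$, and set $d(x,\emptyset)=\infty$.

\smallskip\noindent{\bf Online Facility Location.}
A facility can be opened at any point for a price $f>0$, and it stays open. The demands are $v_1,\dots,v_n$. If $\F_t$ is the algorithm's set of facilities after step $t$, with $\F_0=\emptyset$, its cost is
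\[
 \alg=f\,|\F_n|+\sum_{t=1}^n d(v_t,\F_t).
\]
We fix an optimal offline solution and call its $k$ facilities \emph{centers}. Let $c_t$ be the center serving $v_t$, and let $a_t=d(v_t,c_t)$. Then $\opt=kf+\sum_t a_t$.

\smallskip\noindent{\bf Predictions.}
At step $t$, the algorithm sees the \emph{request} $(v_t,p_t)$, where the point $p_t$ is a prediction of $c_t$. The errors are $\eta(t)=d(p_t,c_t)$, $\eta_1=\sum_t\eta(t)$ and $\eta_\infty=\max_t\eta(t)$.

\smallskip\noindent{\bf Competitive Ratio.}
As in \cite{FGGPT25}, the requests are fixed before the algorithm tosses its coins. The competitive ratio on an instance is $\E[\alg]/\opt$.

\section{PairOFL: Learning-Augmented Facility Location}
\label{sec:algo}

Algorithm~\ref{alg:pair} is the rule that Jiang et al.\ \cite{JLLTZ22} describe for uniform opening costs. We say that request $t$ \emph{opens} if its coin comes up heads.

\begin{algorithm}[ht]
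\DontPrintSemicolon
\ForEach{request $(v_t,p_t)$}{
 $q_t=\min\{1,\ d(v_t,\F_{t-1})/f\}$\;
 Toss a fresh coin that comes up heads with probability $q_t$\;
 On heads, set $\F_t=\F_{t-1}\cup\{v_t,p_t\}$; on tails, set $\F_t=\F_{t-1}$\;
 Connect $v_t$ to its nearest facility in $\F_t$\;
}
\caption{\pairofl}
\label{alg:pair}
\end{algorithm}

\subsection{Main Properties}
\label{sec:properties}

\begin{lemma}[Cost of a Request]\label{lem:cost}
$\E[\alg]\le 3f\sum_t\E[q_t]$.
\end{lemma}

\begin{proof}
Given the first $t-1$ coins, the expected facility cost of step $t$ is at most $2fq_t$. The assignment cost is at most $fq_t$: it is $0$ if $q_t=1$, and at most $d(v_t,\F_{t-1})=fq_t$ otherwise.
\qed\end{proof}

Let $r_t=\min\{a_t,\eta(t)\}$ and $\Delta=\max_t r_t$. If request $t$ opens, then $d(c_t,\F_t)\le r_t$. The analysis has two parameters, a real $m\ge1$ and an integer $\ell\ge0$.

\begin{definition}[Useful Requests]\label{def:useful}
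Let $\theta_t=\max\{m\,r_t,\ \Delta/m^{\ell}\}$. Request $t$ is \emph{useful} if $d(c_t,\F_{t-1})>\theta_t$.
\end{definition}

\begin{lemma}[Counting Lemma]\label{lem:count}
In every execution, at most $(\ell+1)k$ useful requests open.
\end{lemma}

\begin{proof}
Otherwise, there are $\ell+2$ useful requests $t_0<t_1<\dots<t_{\ell+1}$ that open and have the same center $c$. Request $t_{j-1}$ leaves a facility within $r_{t_{j-1}}$ of $c$, and request $t_j$ is useful. Hence
\[
 r_{t_{j-1}}\ \ge\ d(c,\F_{t_j-1})\ >\ \max\{m\,r_{t_j},\ \Delta/m^\ell\}
 \qquad\text{for } j=1,\dots,\ell+1 .
\]
The cases $j=1,\dots,\ell$ give $r_{t_\ell}\le r_{t_0}/m^\ell\le\Delta/m^\ell$. The case $j=\ell+1$ gives $r_{t_\ell}>\Delta/m^\ell$, a contradiction.
\qed\end{proof}

\begin{corollary}[Expected Cost]\label{cor:cost}
$\E[\alg]\le 3\big((\ell+1)\opt+\sum_t\theta_t\big)$.
\end{corollary}

\begin{proof}
Let $U_t$ be $1$ if request $t$ is useful and $0$ otherwise. Both $U_t$ and $q_t$ are determined by the first $t-1$ coins, so $\E[U_tq_t]$ is the probability that request $t$ is useful and opens. By Lemma~\ref{lem:count},
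\begin{equation}\label{eq:useful}
 \sum_t\E[U_tq_t]\le(\ell+1)k .
\end{equation}
If $U_t=0$, the triangle inequality gives $fq_t\le d(v_t,\F_{t-1})\le a_t+\theta_t$. Therefore
\[
 f\sum_t\E[q_t]\ \le\ (\ell+1)kf+\sum_t(a_t+\theta_t)\ \le\ (\ell+1)\opt+\sum_t\theta_t ,
\]
and Lemma~\ref{lem:cost} completes the proof.
\qed\end{proof}

It remains to choose $m$ and $\ell$. Since $r_t\le\eta(t)$, $r_t\le a_t$ and $\sum_t a_t\le\opt$, we have
\begin{equation}\label{eq:errors}
 n\Delta\le n\min\{\eta_\infty,\opt\}=N\cdot\opt
 \qquad\text{and}\qquad
 \sum_t r_t\le\min\{\eta_1,\opt\}=\frac{\opt}{R}\,.
\end{equation}

\subsection{Consistency: The First Bound of Theorem~\ref{thm:upper}}
\label{sec:consistency}

Take $m=1$ and $\ell=0$, so that $\theta_t=\Delta$ for all $t$. Corollary~\ref{cor:cost} and \eqref{eq:errors} give
\[
 \E[\alg]\le 3(\opt+n\Delta)\le(3+3N)\,\opt .
\]

\subsection{Robustness: The Second Bound of Theorem~\ref{thm:upper}}
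\label{sec:robustness}

Let $L=\ln N$ and assume that $RL>1$. Take $m=\sqrt{RL}>1$ and $\ell=\lceil L/\ln m\rceil$. Then $m/R=L/m\le L/\ln m$ and $m^\ell\ge N$, so \eqref{eq:errors} gives
\[
 \sum_t\theta_t\ \le\ m\sum_t r_t+\frac{n\Delta}{m^\ell}\ \le\ \Big(\frac{L}{\ln m}+1\Big)\opt .
\]
By Corollary~\ref{cor:cost},
\[
 \frac{\E[\alg]}{\opt}\ \le\ 3\Big(\ell+2+\frac{L}{\ln m}\Big)\ \le\ 9+\frac{6L}{\ln m}\ =\ 9+\frac{12L}{\ln(RL)}\,.
\]
This completes the proof of Theorem~\ref{thm:upper}. \qed

\begin{remark}\label{rem:pred}
The same argument proves the bounds for \predofl{} in \cite[Theorems~3 and~4]{FGGPT25}. That algorithm opens only $p_t$, with probability $q_t=\min\{1,d(p_t,\F_{t-1})/f\}$. Redefine $r_t=\eta(t)$, so that $\Delta=\eta_\infty$. An opening still puts a facility within $r_t$ of $c_t$, so Lemma~\ref{lem:count} and \eqref{eq:useful} still hold.

Condition on the first $t-1$ coins. Since $d(p_t,\F_t)\le fq_t$, the expected cost of request $t$ is at most $2fq_t+a_t+\eta(t)$. If the request is not useful, this expected cost is also at most $d(p_t,\F_{t-1})+d(v_t,\F_{t-1})\le2\theta_t+a_t+\eta(t)$. Summing and using \eqref{eq:useful},
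\[
 \E[\alg]\le 2(\ell+1)\opt+\eta_1+2\sum_t\theta_t .
\]
For $m=1$ and $\ell=0$, the ratio is at most $2+3n\eta_\infty/\opt$. If $\eta_1\le\opt$, then \eqref{eq:errors} holds and the last display implies the bound of Corollary~\ref{cor:cost}. In that range, \predofl{} therefore satisfies Theorem~\ref{thm:upper} as well.
\end{remark}

\section{Lower Bound}
\label{sec:lower}

We prove Theorem~\ref{thm:lower} with a rescaled version of the construction in \cite{Fot08}. Until the last phase, each prediction simply repeats its demand. The predictions of the last phase serve only to bring $\eta_1$ and $\eta_\infty$ to the required values. Let
\[
 L=\ln(\alpha n)>3,\qquad m=6L/\beta>18,\qquad \ell=\lceil L/\ln m\rceil\ge1 .
\]
Then $\ell-1\le L$ and $m^{\ell-1}<\alpha n$.

The metric space is the vertex set of a complete binary tree of depth $\ell$, with path distances. Put $h_i=\alpha/m^i$ for $0\le i<\ell$ and $h_\ell=0$. Edges between depths $i-1$ and $i$ have length $h_{i-1}-h_i$, so a vertex of depth $i$ is at distance $h_i$ from every leaf below it. Let $u_0,\dots,u_\ell$ be a uniformly random path from the root to a leaf, and let $T_i$ be the subtree rooted at $u_i$.

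\smallskip\noindent{\bf Demand Sequence.}
For $i=1,\dots,\ell-1$, phase $i$ consists of $n_i=\lceil m^{i-1}/\alpha\rceil\le2m^{i-1}/\alpha$ demands at $u_i$. These phases contain at most $2m^{\ell-1}/(\alpha(m-1))<n/2$ demands in total. The remaining demands, more than half of all $n$, form phase $\ell$ and are placed at $u_\ell$.

\smallskip\noindent{\bf Optimal Cost.}
Connecting every demand to $u_\ell$ costs
\[
 A=\sum_{i=1}^{\ell-1}n_ih_i\le\frac{2(\ell-1)}{m}\le\frac{\beta}{3}\le\frac13 .
\]
Set $f=1-A\ge2/3$. A single facility at $u_\ell$ has total cost $1$, while two or more facilities cost at least $4/3$. A single facility at $x\ne u_\ell$ also costs more than $1$: moving it from $u_\ell$ to $x$ adds $d(x,u_\ell)$ for a strict majority of the demands and saves at most $d(x,u_\ell)$ for each of the others. Hence $\{u_\ell\}$ is the unique optimum and $\opt=1$.

\smallskip\noindent{\bf Prediction Sequence.}
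In phases $1,\dots,\ell-1$, we set $p_t=v_t$. Let $s=\lceil\beta/(3\alpha)\rceil$. Since $\beta>3\alpha$, we have $\beta/3\le s\alpha\le2\beta/3$, and since $\alpha>27/n$, we have $s<n/2$. The first $s$ predictions of phase $\ell$ are at the root $u_0$, and the others are at $u_\ell$. Thus $\eta_\infty=\alpha$ and $\eta_1=A+s\alpha\in[\beta/3,\beta]$.

\smallskip\noindent{\bf Algorithm's Cost.}
For $1\le i<\ell$, let $Z_i$ be the assignment cost of phase $i$ plus the cost of all facilities ever opened in $T_i\setminus T_{i+1}$. No cost is counted twice, so $\alg\ge\sum_iZ_i$. Condition on the algorithm's coins and on $u_1,\dots,u_i$. This fixes the execution up to the end of phase $i$, and $u_{i+1}$ is still a uniformly random child of $u_i$. There are two cases.
\begin{enumerate}
\item[(1)] No facility is open in $T_i$ at the end of phase $i$. Then every demand of that phase uses the edge above $u_i$, and $Z_i\ge n_i(h_{i-1}-h_i)\ge1-1/m\ge1/3$.
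\item[(2)] Some facility is open in $T_i$ at the end of phase $i$. It lies outside $T_{i+1}$ with probability at least $1/2$, so the conditional expectation of $Z_i$ is at least $f/2\ge1/3$.
\end{enumerate}
Therefore $3\,\E[\alg]\ge\ell-1$. Adding $\E[\alg]\ge\opt=1$ gives
\[
 \E[\alg]\ \ge\ \frac{\ell}{4}\ \ge\ \frac{L}{4\ln(6L/\beta)}\ \ge\ \frac{L}{12\ln(L/\beta)}\,,
\]
where the last step uses $6x\le x^3$ for $x=L/\beta>3$. This expectation averages over the path, so some fixed path gives the required instance. \qed

\end{document}
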